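\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnonnum}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\OWh}{OWh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Virtual fibring of Whitehead automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A count of weighted hypertrees relates the Euler characteristic of the Whitehead automorphism group of a free product $G$ of $n$ groups to that of $G^{n-1}$. We show that this group also fibres like $G^{n-1}$. In particular, the outer automorphism group of a free product of $n\geq 3$ non-trivial finite groups has a finite index subgroup which maps onto $\Z$ with kernel of type $F_{n-3}$, and this degree is optimal.
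\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Whitehead automorphism of a free product $G=G_1*\cdots*G_n$ is an automorphism which restricts to a conjugation on every factor. These automorphisms form a group $\Wh(G)$, whose image in $\Out(G)$ is written $\OWh(G)$. In the memoir \cite{MM}, D.~McCullough and A.~Miller made $\OWh(G)$ act on a contractible complex with the hypertree poset as a fundamental domain. C.~Jensen, J.~McCammond and J.~Meier used this action in \cite{JMM} to compute Euler characteristics, by summing over weighted hypertrees which B.~Oger later identified with decorated hypertrees \cite{Oger}. For finite factors, the answer for $\Wh(G)$ is $\chi(G)^{n-1}$, up to a positive constant. This suggests comparing $\Wh(G)$ with the direct power $G^{n-1}$.

In this article, we carry out the comparison for fibrations. We say that a group \emph{virtually fibres in degree $m$} if a finite index subgroup of it maps onto $\Z$ with kernel of type $F_m$. The groups of J.~Stallings and R.~Bieri \cite{Bieri} show that a product of $n-1$ non-abelian free groups of finite rank fibres in degree $n-2$. Its Euler characteristic forbids degree $n-1$. Our main result, which gathers Corollary \ref{cor:fibre} and Theorem \ref{thm:sharp}, is the analogue for automorphism groups:

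\begin{thmnonnum}
Let $G=G_1*\cdots*G_n$ with $n\geq 3$. Suppose that, for every $i$, the groups $G_i$ and $\Inn(G_i)$ are of type $F_\infty$ and $G_i$ has a non-trivial finite quotient. Then $\OWh(G)$ virtually fibres in degree $n-3$ and $\Wh(G)$ virtually fibres in degree $n-2$.

When the factors are finite, $\Out(G)$ virtually fibres in degree $m$ if and only if $m\leq n-3$, and $\Aut(G)$ does so if and only if $m\leq n-2$.
\end{thmnonnum}

The basic example is the universal Coxeter group $W_n=\Z/2*\cdots*\Z/2$, for which we write down a fibration. The factors may have property (T) and need not be residually finite. If all of them but at most one have a finite quotient of order at least three, then $\Z$ can be replaced by $\Z^r$ for any $r$. We do not claim that the degrees are optimal for arbitrary infinite factors. The full automorphism group of a free group of large rank behaves in the opposite way, since it has property (T) \cite{KKN}.

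\medskip

The closest earlier result is due to M.~Zaremsky \cite{Zar}, who treated infinite cyclic factors by Morse theory on the McCullough--Miller complex; see also \cite{AEM}. In that case the characters are non-zero on stabilizers of the complex. For finite factors, all these stabilizers are finite and the characters only exist on proper subgroups. General virtual fibring theorems were proved by D.~Kielak \cite{Kie} and S.~Fisher \cite{Fis} for virtually RFRS groups, a hypothesis which we do not use. D.~Gaboriau, Y.~Guerch and C.~Horbez \cite{GGH} proved that the $\ell^2$-Betti numbers of $\Out(W_n)$ vanish up to degree $\lfloor n/2\rfloor-1$, which is a necessary condition for fibring in that range.

We use instead the complex of all free splittings of $G$. Its stabilizers are products of Whitehead groups \emph{with legs}, analogous to the groups $\Gamma_{n,s}$ of A.~Hatcher \cite{Hat}. We show by induction that every factor and every leg raises the degree by one. The passage from stabilizers to the whole group follows the method of J.~Meier, H.~Meinert and L.~VanWyk \cite{MMV}.

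\medskip

The article is organized as follows. In \S1, we define the groups with legs and relate the stabilizers of splittings to them. In \S2, we run the induction and construct the homomorphisms. In \S3, we study two cases: finite factors, where decorated hypertrees give the optimality, and infinite cyclic factors. In \S4, we extend the result to full automorphism groups. The classical facts on finiteness properties are collected in \S5.

We write $\ad(g)$ for the map $x\mapsto gxg^{-1}$, and we call $1,\dots,n$ the \emph{labels}. Throughout, $n\geq2$, the factors $G_i$ are non-trivial, and $G_i$ and $\Inn(G_i)$ are of type $F_\infty$. In particular, $G$ is of type $F_\infty$ and has trivial centre.

\section{Description and relations of Whitehead groups with legs}

\subsection{From Whitehead automorphisms to groups with legs}

\begin{defi}
The group $\Wh(G)$ consists of the automorphisms $\Phi$ of $G$ such that, for every $i$, there is $g_i\in G$ with $\Phi=\ad(g_i)$ on $G_i$. We set $\OWh(G)=\Wh(G)/\Inn(G)$.

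A \emph{basis} of $G$ is a family $(G'_i)$ with $G'_i$ conjugate to $G_i$ and $G=G'_1*\cdots*G'_n$.
\end{defi}

The group $\Wh(G)$ acts transitively on bases, by the universal property of free products.

\begin{defi}
Let $L$ be a finite set, whose elements are called \emph{legs}. The group $\Gamma_L(G)$ is the set of families $(\omega,(\Phi_l)_{l\in L})$, where $\omega\in\OWh(G)$ and every $\Phi_l\in\Wh(G)$ represents $\omega$. The product is componentwise.
\end{defi}

With no leg we get $\OWh(G)$, and with one leg we get $\Wh(G)$. In general there is an exact sequence
\[
1\longrightarrow G^L\longrightarrow \Gamma_L(G)\longrightarrow \OWh(G)\longrightarrow 1.
\]

\begin{defi}\label{def:twist}
Let $i\neq j$ be labels, and let $B$ be a non-empty set of labels and legs containing neither $i$ nor $j$. For $a\in G_i*G_j$, let $\alpha_a$ be the automorphism equal to $\ad(a)$ on $G_k$ for the labels $k\in B$, and to the identity on the other factors. Let $\tau(a)\in\Gamma_L(G)$ be given by the class of $\alpha_a$ and by
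\[
\Phi_l=\ad(a)^{-1}\alpha_a \ \text{ if } l\in B,\qquad \Phi_l=\alpha_a\ \text{ if } l\notin B.
\]
As $\tau(a)\tau(b)=\tau(ba)$, these elements form a subgroup. Its conjugates in $\Gamma_L(G)$ are the \emph{twist groups} of type $(i,j,B)$.
\end{defi}

There are finitely many conjugacy classes of twist groups. The same construction in another basis gives a conjugate subgroup, hence a twist group.

\begin{exple}\label{ex:leg}
If $B=\{l\}$ is a single leg, then $\alpha_a$ is the identity. Therefore every factor of $G^L$ contains a twist group.
\end{exple}

\subsection{The complex of splittings}

\begin{defi}
A \emph{splitting} is a simplicial tree $S$, not reduced to a point, with an action of $G$ without inversion such that:
\begin{itemize}
\item edge stabilizers are trivial and every $G_i$ fixes a vertex,
\item there is no proper invariant subtree,
\item no vertex with trivial stabilizer has valence two.
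\end{itemize}
Splittings are taken up to equivariant isomorphism. They form a poset $\mathcal P$, in which $S\leq S'$ if $S$ is obtained from $S'$ by collapsing orbits of edges.
\end{defi}

Since $G$ is finitely generated and generated by the $G_i$, the quotient $T=G\backslash S$ is a finite tree. We identify it with a lift in $S$, so that $G$ is the free product of the stabilizers $G_v$ of the vertices of $T$. The \emph{box} $I_v$ is the set of labels $i$ such that $G_v$ contains a conjugate of $G_i$. Every label is in exactly one box.

By the Kurosh theorem, $G_v$ is the free product of one conjugate $G'_i$ of $G_i$ for each $i\in I_v$ and of a free group. This free group survives when all the $G_i$ are killed, so it is trivial. Thus $(G'_i)$ is a basis of $G$. A vertex with an empty box has valence at least three, so all leaves of $T$ carry labels.

A vertex $v$ is \emph{big} if $|I_v|\geq2$, and \emph{small} otherwise. We write $E_v$ for the set of edges of $T$ at $v$. The \emph{branch} of $h\in E_v$ is the component of $T\setminus\{v\}$ containing the interior of $h$. An example is drawn in Figure \ref{fig:tree}.

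\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={draw,rounded corners,minimum size=6mm}]
\node[fill=gray!30] (a) at (0,0) {$1\ \ 2$};
\node (o) at (1.8,0) {};
\node (b) at (1.8,1.1) {$3$};
\node (c) at (3.4,0) {$4$};
\node[fill=gray!30] (d) at (5.4,0) {$5\ \ 6\ \ 7$};
\draw (a)--(o)--(c)--(d);
\draw (o)--(b);
\end{tikzpicture}
\caption{The tree $T$ of a splitting with two big vertices.\label{fig:tree}}
\end{figure}

Distinct edges of $T$ induce distinct bipartitions of the labels. Hence $\mathcal P$ is the face poset of a regular cell complex $\mathcal S$, in which a splitting with $e$ orbits of edges is a simplex of dimension $e-1$. The group $\OWh(G)$ acts on $\mathcal S$. The stabilizer of a splitting preserves the labels, so it acts trivially on $T$ and fixes the simplex pointwise. Two splittings with the same tree and the same boxes are in the same orbit, by transitivity on bases. So there are finitely many orbits of cells.

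Let $\mathcal P_0\subset\mathcal P$ be the poset of splittings without big vertex. Its order complex is the spine of the outer space of the free product. It has dimension $n-2$ and is contractible (\cite{MM}, \cite[\S4]{GL1}, and \cite[\S6]{GL2} for arbitrary finitely generated factors). The next statement is a version of Hatcher's theorem on sphere complexes \cite{Hat}; see also \cite{Bruck}. We include a short deduction.

\begin{prop}\label{prop:contr}
The complex $\mathcal S$ is contractible.
\end{prop}

\begin{proof}
By Quillen's fibre lemma \cite[Proposition 1.6]{Qui}, it is enough to show that $\{R\in\mathcal P_0: R\geq S\}$ is contractible for every splitting $S$. We show that it is a retract of $\mathcal P_0$.

For every vertex $v$ of $T$ and every $h\in E_v$, choose a label $i(v,h)$ in the branch of $h$. Let $R\in\mathcal P_0$, and let $o_i$ be the vertex of $R$ fixed by $G'_i$. Let $R_v$ be the convex hull in $R$ of the $G_v$-orbits of the $o_i$, for $i\in I_v$, and of the $o_{i(v,h)}$, for $h\in E_v$. In $S$, replace every $v$ by $R_v$, attach $h$ at $o_{i(v,h)}$, and extend equivariantly. Finally, erase the vertices of valence two with trivial stabilizer.

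The resulting tree $\rho(R)$ has trivial edge stabilizers. Its non-trivial vertex stabilizers are the conjugates of the $G_i$. It is the convex hull of the corresponding vertices, so it has no proper invariant subtree. Hence $\rho(R)\in\mathcal P_0$ and $\rho(R)\geq S$. A collapse $R'\to R$ induces collapses $R'_v\to R_v$ respecting the attaching points, so $\rho$ preserves the order.

If $R\geq S$, then $R_v$ is the preimage of $v$ in $R$, together with one path leaving it through each edge of $S$ at $v$. The construction then only subdivides edges of $R$, and $\rho(R)=R$.
\end{proof}

\subsection{Relations between stabilizers}

We fix a splitting $S$. Let $v$ be a vertex of $T$, let $\phi\in\Wh(G_v)$ and let $g_h\in G_v$ for $h\in E_v$. Here $\Wh(G_v)$ refers to the factors $G'_i$, $i\in I_v$, and means $\Inn(G_v)$ if $v$ is small. We define $\Phi\in\Wh(G)$ by
\begin{equation}\label{eq:Phi}
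\Phi=\phi\ \text{ on } G_v,\qquad \Phi=\ad(g_h)\ \text{ on } G_w \text{ for } w \text{ in the branch of } h.
\end{equation}
Let $M_v\leq\OWh(G)$ be the group of the classes of these automorphisms. We use the following description, due to H.~Bass and R.~Jiang and to G.~Levitt.

\begin{prop}[\cite{BJ}, \cite{Lev}; see {\cite[\S5]{GL1}}]\label{prop:stab}
The stabilizer of $S$ in $\OWh(G)$ is the direct product of the groups $M_v$, and $M_v\cong G_v^{|E_v|-1}\rtimes\Wh(G_v)$.
\end{prop}

The references describe the subgroup of $\Out(G)$ which fixes $S$ and acts trivially on $T$, with $\Aut(G_v)$ in place of $\Wh(G_v)$. Our statement follows because free factors are malnormal: $\Phi$ is a Whitehead automorphism exactly when $\phi$ is one.

If $v$ is small, then $M_v$ is of type $F_\infty$. If $v$ is big, then $M_v$ is identified with $\Gamma_{E_v}(G_v)$ by setting $\phi_h=\ad(g_h)^{-1}\phi$. Indeed, the representative
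\begin{equation}\label{eq:lift}
\Phi^{h}=\ad(g_h)^{-1}\Phi
\end{equation}
is $\phi_h$ on $G_v$ and the identity on the branch of $h$. On another branch $h'$, it is the conjugation by the unique element of $G_v$ inducing $\phi_h\phi_{h'}^{-1}$.

Let $M$ be the product of the $M_v$ over the big vertices, and let $\widehat M$ be its preimage in $\Wh(G)$. Every $\Phi\in\widehat M$ acts on $S$ by the unique $\Phi$-equivariant automorphism, and $\ad(g)$ acts as $g$. The tree $T$ is a fundamental domain. For a vertex or an edge $x$ of $T$, the stabilizer $\widehat M_x$ maps onto $M$, with kernel the stabilizer $G_x$ of $x$ in $G$.

In particular $\widehat M_x\cong M$ if $x$ is an edge. The lift to $\widehat M_x$ of an element of $M_v$ is then $\Phi^h$, where $h$ is the edge at $v$ whose branch contains $x$. Indeed, $\Phi^h$ fixes $v$ and the leaves of this branch, hence the whole branch.

\begin{defi}
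A \emph{placement} is a map $p$ which sends every leg to a vertex of $T$, to an edge of $T$ or to a symbol $*$. The legs sent to $*$ are \emph{free}. A placement is \emph{admissible} if no leg is sent to a small vertex. With $\widehat M_*=\widehat M$, we set
\[
P_p=\{(\omega,(\Phi_l))\in\Gamma_L(G):\ \omega\in M \text{ and } \Phi_l\in\widehat M_{p(l)} \text{ for all } l\}.
\]
\end{defi}

These groups satisfy the following relations.

\begin{prop}\label{prop:rel}
\begin{enumerate}
\item Let $p$ be admissible and without free leg, and let $L_v=E_v\sqcup p^{-1}(v)$. Then
\[
P_p\cong\prod_{v\ \mathrm{big}}\Gamma_{L_v}(G_v),
\]
and the twist groups of each factor are twist groups of $\Gamma_L(G)$.
\item Let $l$ be a free leg of $p$, and write $p[x]$ for the placement obtained by moving $l$ to $x$. Then $P_p$ is the amalgamated product, along the tree $T$, of the groups $P_{p[x]}$.
\item With the same notation, if $w$ is a small vertex and $x\in E_w$, then $P_{p[w]}=G_w\times P_{p[x]}$.
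\end{enumerate}
\end{prop}

\begin{proof}
(1) Send $(\omega,(\Phi_l))$ to the family whose component at $v$ consists of the component $(\phi_h)_{h\in E_v}$ of $\omega$ and of the restrictions to $G_v$ of the $\Phi_l$ with $p(l)=v$. The lift of $\omega$ to $\widehat M_h$ restricts to $\phi_h$ on $G_v$, and it differs from $\Phi_l$ by an element of $\ad(G_v)$. So this component belongs to $\Gamma_{L_v}(G_v)$. We obtain a homomorphism between two extensions of $M$ by $\prod_l G_{p(l)}$, which is the identity on the kernel and on the quotient. It is therefore an isomorphism.

We now describe its inverse on the factor at $v$. Write the given automorphisms of $G_v$ as $\ad(g_s)^{-1}\phi$, for $s\in L_v$, and define $\Phi$ by \eqref{eq:Phi}. Then $\omega$ is the class of $\Phi$ and $\Phi_l=\ad(g_s)^{-1}\Phi$. Here $s=l$ if $p(l)=v$, and otherwise $s$ is the edge at $v$ whose branch contains $p(l)$.

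For the element $\tau(a)$ of type $(i,j,B)$, we have $\phi=\alpha_a$, $g_s=a$ for $s\in B$, and $g_s=1$ otherwise. Its image is thus the element $\tau(a)$ of type $(i,j,B')$ in the basis $(G'_k)$, where $B'$ is obtained from $B$ by replacing every edge by the labels and legs of its branch. Every branch contains a label, so $B'$ is not empty. Conjugates are sent to conjugates, which proves the claim on twist groups.

(2) The group $P_p$ acts on $S$ through $\Phi_l$. As it contains the factor of $G^L$ indexed by $l$, the tree $T$ is a fundamental domain. The stabilizer of $x$ is $P_{p[x]}$, and Bass--Serre theory gives the result.

(3) The group $P_{p[w]}$ is the semidirect product of $P_{p[x]}$ and of the copy of $G_w$ in the factor indexed by $l$. Seen from any big vertex, $w$ and $x$ are in the same branch. By \eqref{eq:lift}, every element of $\widehat M_x$ is therefore the identity on $G_w$, and the product is direct.
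\end{proof}

\section{Fibring Whitehead groups using splittings}

\subsection{Depth}

We fix an integer $r\geq1$.

\begin{defi}
A \emph{generic pair} $(H,\psi)$ consists of a finite index subgroup $H$ of $\Gamma_L(G)$ and of a homomorphism $\psi:H\to\Z^r$ such that $\psi(D\cap H)$ has finite index in $\Z^r$ for every twist group $D$.
\end{defi}

\begin{defi}
Let $P$ be a subgroup of $\Gamma_L(G)$ of type $F_\infty$ and let $m\geq1$. We say that $P$ has \emph{depth at least $m$} if, for every generic pair $(H,\psi)$:
\begin{itemize}
\item $\psi(P\cap H)$ has finite index in $\Z^r$,
\item and $P\cap\ker\psi$ is of type $F_{m-1}$.
\end{itemize}
For $m\leq0$, depth at least $m$ only means that $P$ is of type $F_\infty$. In both cases, we write $\delta(P)\geq m$.
\end{defi}

A conjugate of a generic pair is generic, so depth is invariant under conjugation. It obeys the following rules, where all the groups whose depth is mentioned are subgroups of $\Gamma_L(G)$.

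\begin{prop}\label{prop:rules}
\begin{enumerate}
\item[(a)] Let $P$ act on a contractible CW complex with finitely many orbits of cells in each dimension, stabilizers fixing their cells pointwise. If $\delta(P_\sigma)\geq m-\dim\sigma$ for every cell $\sigma$, then $\delta(P)\geq m$.
\item[(b)] If $P'$ is normal in $P$, $P/P'$ is of type $F_\infty$ and $\delta(P')\geq m$, then $\delta(P)\geq m$.
\item[(c)] If $P=P_1\times P_2$ with $\delta(P_i)\geq m_i\geq1$, then $\delta(P)\geq m_1+m_2$.
\item[(d)] Let $P=A*_CA'$ with $\delta(A)\geq m$ and $\delta(C)\geq m-1$. Suppose that $\delta(A')\geq m$, or that $A'=K\times C$ with $K$ of type $F_\infty$. Then $\delta(P)\geq m$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $P$ is of type $F_\infty$ by Propositions \ref{prop:ext} and \ref{prop:brown}. We may thus assume that the claimed depth is positive. Let $(H,\psi)$ be generic and let $N=P\cap\ker\psi$. If $P'\leq P$ has depth at least $1$, then $\psi(P'\cap H)$ has finite index in $\Z^r$, so
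\begin{equation}\label{eq:index}
N\cdot(P'\cap H)\ \text{ has finite index in } P.
\end{equation}

(a) A vertex stabilizer has depth at least $1$, so $\psi(P\cap H)$ has finite index. By \eqref{eq:index}, the group $N$ has finitely many orbits of cells of dimension at most $m-1$. The stabilizer in $N$ of such a cell $\sigma$ is of type $F_{m-1-\dim\sigma}$. Hence $N$ is of type $F_{m-1}$ by Proposition \ref{prop:brown}.

(b) By \eqref{eq:index}, the image of $N$ in $P/P'$ has finite index. The kernel of this map is $P'\cap\ker\psi$, so Proposition \ref{prop:ext} applies.

(c) Apply Proposition \ref{prop:meinert} to $(P_1\cap H)\times(P_2\cap H)$, which has finite index in $P\cap H$.

(d) In the first case, apply (a) to the Bass--Serre tree. In the second case, let $E$ be the universal cover of a classifying space of $K$ with one vertex and finitely many cells in each dimension. The group $K\times C$ acts on $E$ through $K$. In the Bass--Serre tree, the neighbours of the vertex fixed by $K\times C$ are indexed by $K$, as are the vertices of $E$. Replace the star of this vertex by $E$, and do the same for its translates. The new complex is contractible. Its vertices have stabilizers conjugate to $A$, and all its other cells have stabilizers conjugate to $C$. We conclude by (a).
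\end{proof}

\subsection{Depth of Whitehead groups}

\begin{thm}\label{thm:depth}
The group $\Gamma_L(G)$ has depth at least $n+|L|-2$. In particular, if $n+|L|\geq3$, the kernel of every generic pair is of type $F_{n+|L|-3}$.
\end{thm}

\begin{proof}
We argue by induction on $n\geq2$, for all $L$ at once. The group $\Gamma_L(G)$ acts on $\mathcal S$ through $\OWh(G)$. By Proposition \ref{prop:contr} and rule (a), it is enough to prove that the stabilizer of a splitting $S$ with $e$ orbits of edges has depth at least $n+|L|-1-e$.

Let $P_*$ be the group of the placement with all legs free, that is, the preimage of $M$ in $\Gamma_L(G)$. By Proposition \ref{prop:stab}, it is normal in the stabilizer of $S$. The quotient is the product of the $M_v$ over the small vertices, which is of type $F_\infty$. Moreover, $T$ has $e+1$ vertices, so
\[
c:=\sum_{v\ \mathrm{big}}(|I_v|-1)\ \geq\ \sum_{v}(|I_v|-1)=n-1-e.
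\]
By rule (b), it is therefore enough to prove that $\delta(P_*)\geq c+|L|$.

Suppose first that there is no big vertex, which is always the case for $n=2$. Then $c=0$ and $P_*=G^L$. Each factor has depth at least $1$ by Example \ref{ex:leg}, and rule (c) gives the result.

Suppose now that there is a big vertex. We prove that every admissible placement $p$ satisfies
\begin{equation}\label{eq:claim}
\delta(P_p)\geq m(p):=c+\bigl|\{l\in L: p(l)\text{ is not an edge}\}\bigr|,
\end{equation}
by a second induction, on the number of free legs.

If $p$ has no free leg, we use Proposition \ref{prop:rel}(1). A generic pair of $\Gamma_L(G)$ restricts to a generic pair of each factor $\Gamma_{L_v}(G_v)$. As $T$ has at least two leaves, we have $|I_v|<n$. By the first induction, and since $E_v$ is not empty, this factor has depth at least
\[
|I_v|+|E_v|+|p^{-1}(v)|-2\ \geq\ (|I_v|-1)+|p^{-1}(v)|\ \geq\ 1.
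\]
Summing over the big vertices with rule (c), we obtain \eqref{eq:claim}.

If $p$ has a free leg $l$, we use Proposition \ref{prop:rel}(2). By the second induction, $P_{p[x]}$ has depth at least $m(p)$ if $x$ is a big vertex, and at least $m(p)-1$ if $x$ is an edge. Number the vertices $v_0,\dots,v_e$ of $T$ so that $v_0$ is big and every other $v_s$ is joined to an earlier vertex by an edge $x_s$. Let $A_s$ be the subgroup generated by $P_{p[v_0]},\dots,P_{p[v_s]}$. Then $\delta(A_0)\geq m(p)$ and
\[
A_s=A_{s-1}*_{P_{p[x_s]}}P_{p[v_s]}.
\]
If $v_s$ is big, the first case of rule (d) applies. If $v_s$ is small, the second case applies by Proposition \ref{prop:rel}(3). Hence $\delta(A_s)\geq m(p)$ for all $s$. As $A_e=P_p$, this proves \eqref{eq:claim}.

Taking all legs free in \eqref{eq:claim} gives $\delta(P_*)\geq c+|L|$.
\end{proof}

\subsection{Existence of generic pairs}\label{sec:exist}

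We now suppose that $n+|L|\geq3$ and that every $G_i$ has a non-trivial finite quotient $Q_i$. For labels $i<j$, map $G$ onto $Q_i*Q_j$ by killing the other factors. Whitehead automorphisms preserve the kernel, so they descend to this quotient.

\begin{defi}
Let $k$ be a leg, or a label different from $i$ and $j$. We define a homomorphism
\[
\pi_{ij}^k:\Gamma_L(G)\longrightarrow\Wh(Q_i*Q_j).
\]
If $k$ is a leg, we take the automorphism induced by $\Phi_k$. If $k$ is a label, we take the automorphism induced by a representative of $\omega$ which is the identity on $G_k$.
\end{defi}

Two such representatives differ by the conjugation by an element centralizing $G_k$. This element lies in $G_k$ and is killed in $Q_i*Q_j$, so $\pi_{ij}^k$ is well defined.

The group $Q_i*Q_j$ has only one splitting, since its complex $\mathcal S$ is contractible of dimension $0$. By Proposition \ref{prop:stab}, it has finite index in $\Wh(Q_i*Q_j)$, where we identify it with its inner automorphisms. Let $K_{ij}$ be a free subgroup of finite index of $Q_i*Q_j$ which is normal in $\Wh(Q_i*Q_j)$.

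One choice is the kernel of the map to $Q_i\times Q_j$, whose rank is $(|Q_i|-1)(|Q_j|-1)\geq1$. If this rank is at least two, its characteristic subgroups of finite index give choices of arbitrarily large rank.

\begin{prop}\label{prop:exist}
Let $H$ be the intersection of the groups $(\pi_{ij}^k)^{-1}(K_{ij})$. If every $K_{ij}$ has rank at least $r$, there is a generic pair $(H,\psi)$ such that $\psi$ factors through the product of the $\pi_{ij}^k$.
\end{prop}

\begin{proof}
The subgroup $H$ is normal and has finite index. The maps $\pi_{ij}^k$ give a homomorphism
\[
\theta:H\longrightarrow V=\bigoplus_{i,j,k}H_1(K_{ij};\Q).
\]
Let $D$ be a twist group of type $(i,j,B)$ and let $k\in B$. The automorphism $\ad(a)^{-1}\alpha_a$ of Definition \ref{def:twist} is $\Phi_k$ if $k$ is a leg, and is the identity on $G_k$ if $k$ is a label. So $\pi_{ij}^k(\tau(a))$ is the conjugation by the image of $a^{-1}$. As inner automorphisms form a normal subgroup, we get $\pi_{ij}^k(D)=Q_i*Q_j$.

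It follows that $\pi_{ij}^k(D\cap H)$ has finite index in $K_{ij}$. Hence $\theta(D\cap H)$ spans a subspace $V_D$ of dimension at least $r$. This subspace only depends on the $H$-conjugacy class of $D$, so there are finitely many of them. The linear maps $V\to\Q^r$ which are onto on a given $V_D$ form a non-empty Zariski open set. We can thus choose $\lambda:V\to\Q^r$ which is onto on every $V_D$. After clearing denominators, $\psi=\lambda\circ\theta$ is as required.
\end{proof}

Applying Theorem \ref{thm:depth} to this pair, and replacing $\Z^r$ by the image of $\psi$, we obtain:

\begin{cor}\label{cor:fibre}
Let $n+|L|\geq3$ and suppose that every $G_i$ has a non-trivial finite quotient. Then $\Gamma_L(G)$ virtually fibres in degree $n+|L|-3$.

If all the factors but at most one have a finite quotient of order at least three, then for every $r$ a finite index subgroup of $\Gamma_L(G)$ maps onto $\Z^r$ with kernel of type $F_{n+|L|-3}$.
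\end{cor}

\section{Two cases of Whitehead groups}

\subsection{Finite factors}

In this part, the factors are finite and $n\geq3$. The maximal finite subgroups of $G$ are the conjugates of the factors, so $\OWh(G)$ and $\Wh(G)$ have finite index in $\Out(G)$ and $\Aut(G)$.

\subsubsection{Link with decorated hypertrees}

An edge $f$ of a hypertree has $(|f|-1)^{|f|-2}$ decorations by $\widehat{\operatorname{PreLie}}$. The enumeration of \cite[Theorem 3.9]{JMM}, recovered with box trees in \cite[\S3.1]{Oger}, reads
\[
\sum_{\mathcal T}\ \prod_{f}(|f|-1)^{|f|-2}\prod_{i=1}^n x_i^{\deg(i)-1}=(x_1+\cdots+x_n+n-1)^{n-2},
\]
where $\mathcal T$ runs over the hypertrees on $n$ vertices and $f$ over the edges of $\mathcal T$. At $x_i=-1/|G_i|$, the right-hand side is $(-\chi(G))^{n-2}$, where
\[
\chi(G)=1-n+\sum_i\frac1{|G_i|}<0 .
\]
It is deduced in \cite{JMM} that $\chi(\Out(G))$ and $\chi(\Aut(G))$ are positive multiples of $\chi(G)^{n-2}$ and $\chi(G)^{n-1}$. The next theorem shows that this sum over hypertrees is exactly what stops the fibration.

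\begin{thm}\label{thm:sharp}
Let $\Gamma=\Out(G)$ and $m=n-2$, or let $\Gamma=\Aut(G)$ and $m=n-1$. Then $\Gamma$ virtually fibres in degree $m-1$ and not in degree $m$.

More precisely, let $H$ be a torsion-free subgroup of finite index of $\Gamma$ which maps onto $\Z$ with kernel $N$ of type $F_{m-1}$. Then $H_m(N;\Q)$ is a free $\Q[t^{\pm1}]$-module of rank $|\chi(H)|>0$.
\end{thm}

\begin{proof}
The existence is Corollary \ref{cor:fibre}. The group $\Gamma$ is virtually torsion-free (see \cite{MM} or \cite[\S5]{GL1}), and a fibration restricts to one of the same degree on a finite index subgroup. A group of type $F_m$ has finite-dimensional $H_m$, so it is enough to prove the last assertion.

The group $\Out(G)$ acts on the contractible complex $\mathcal P_0$, of dimension $n-2$, with finite stabilizers, and $G$ is virtually free. So $H$ has cohomological dimension at most $m$. Being of type $F_\infty$, it has a resolution of length $m$ by finitely generated projective modules.

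Therefore $H_*(N;\Q)$ is the homology of a complex of finitely generated free $\Q[t^{\pm1}]$-modules in degrees $0,\dots,m$, whose Euler characteristic is $\chi(H)$. For $i<m$, the module $H_i(N;\Q)$ is finite-dimensional over $\Q$, so it has rank $0$. The module $H_m(N;\Q)$ is a submodule of a free module over a principal ideal domain. It is thus free, and its rank is $|\chi(H)|$.
\end{proof}

\subsubsection{Universal Coxeter groups}

Let $G=W_n$, with generating involutions $s_1,\dots,s_n$. Take $Q_i=G_i$, and let $K_{ij}$ be the infinite cyclic group generated by $(s_is_j)^2$. Identifying $K_{ij}$ with $\Z$, every $\pi_{ij}^k$ becomes a homomorphism from the group $H\leq\OWh(W_n)$ of Proposition \ref{prop:exist} to $\Z$.

\begin{prop}
The kernel of the homomorphism
\[
\psi=\sum_{i<j}\ \sum_{k\neq i,j}2^k\,\pi_{ij}^k:\ H\longrightarrow\Z
\]
is of type $F_{n-3}$ and not of type $F_{n-2}$.
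\end{prop}

\begin{proof}
Let $\gamma$ be a conjugate of the element $\tau((s_is_j)^2)$ of type $(i,j,B)$. The element $(s_is_j)^2$ is killed in $Q_{i'}*Q_{j'}$ if $\{i',j'\}\neq\{i,j\}$, and then $\pi_{i'j'}^k(\gamma)$ is trivial. Moreover, $\pi_{ij}^k(\gamma)$ is a generator of $K_{ij}$ if $k\in B$, and is trivial otherwise. Hence $\gamma\in H$ and $\psi(\gamma)=\sum_{k\in B}\pm2^k\neq0$. The pair $(H,\psi)$ is generic, and Theorems \ref{thm:depth} and \ref{thm:sharp} apply.
\end{proof}

\subsection{Infinite cyclic factors}

Let $G$ be the free group on $x_1,\dots,x_n$, with $G_i=\langle x_i\rangle$. Then $\Wh(G)$ is the pure symmetric automorphism group, and there is no need to pass to a subgroup. Given a homomorphism $\psi:\Wh(G)\to\Z$, let $\lambda_{ki}$ be its value on the automorphism which conjugates $x_k$ by $x_i$ and fixes the other generators. We call the leg $0$ and set $\lambda_{0i}=-\sum_{k\neq 0,i}\lambda_{ki}$.

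\begin{prop}
Suppose that, for all labels $i\neq j$ and every non-empty subset $B$ of $\{0,\dots,n\}\setminus\{i,j\}$, the sums $\sum_{k\in B}\lambda_{ki}$ and $\sum_{k\in B}\lambda_{kj}$ are not both zero. Then $\ker\psi$ is of type $F_{n-2}$.
\end{prop}

\begin{proof}
These sums are the values of $\psi$ on the elements $\tau(x_i)$ and $\tau(x_j)$ of type $(i,j,B)$. So the pair $(\Wh(G),\psi)$ is generic.
\end{proof}

The hypothesis holds when all the $\lambda_{ki}$ with $k\neq0$ are positive. In that case, the statement is due to Zaremsky \cite{Zar}.

\section{Generalization: full automorphism groups}

We now allow arbitrary automorphisms of the factors.

\begin{thm}
Let $n\geq3$. Suppose that every $G_i$ is freely indecomposable, is not infinite cyclic and has a non-trivial finite quotient. Suppose also that $G_i$, $\Inn(G_i)$ and $\Out(G_i)$ are of type $F_\infty$. Then $\Out(G)$ virtually fibres in degree $n-3$ and $\Aut(G)$ virtually fibres in degree $n-2$.
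\end{thm}

\begin{proof}
By the Kurosh theorem, $\Out(G)$ permutes the conjugacy classes of the factors. The finite index subgroup $O$ which preserves each of them fits in an exact sequence
\[
1\longrightarrow\OWh(G)\longrightarrow O\longrightarrow\prod_i\Out(G_i)\longrightarrow1 .
\]
As $G_i$ is finitely generated, we can choose the quotient $Q_i$ so that its kernel is characteristic. Let $\overline G=Q_1*\cdots*Q_n$. Then $O$ maps to $\Out(\overline G)$, in which $\OWh(\overline G)$ has finite index.

The maps $\pi_{ij}^k$ factor through $\OWh(\overline G)$. Hence the homomorphism $\psi:H\to\Z$ of Proposition \ref{prop:exist} extends to a homomorphism $\widetilde\psi$ on a finite index subgroup $\widetilde H$ of $O$ with $\widetilde H\cap\OWh(G)=H$.

Since $\psi\neq0$, the image of $\ker\widetilde\psi$ in $\prod_i\Out(G_i)$ has finite index, so it is of type $F_\infty$. The kernel of this map is $\ker\psi$, which is of type $F_{n-3}$ by Theorem \ref{thm:depth}. So $\ker\widetilde\psi$ is of type $F_{n-3}$. The proof for $\Aut(G)$ is the same, with one leg.
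\end{proof}

\begin{exple}
The factors can be any mixture of non-trivial finite groups, free abelian groups of rank at least two and fundamental groups of closed orientable hyperbolic surfaces.
\end{exple}

\section{Reminder on finiteness properties}

The reader may consult the book \cite{Geo} for this subject.

\begin{defi}
A group is of \emph{type $F_m$} if it has a classifying space with finite $m$-skeleton, and of \emph{type $F_\infty$} if this holds for all $m$.
\end{defi}

Every group is of type $F_0$. Type $F_1$ means finitely generated, and type $F_2$ means finitely presented. A group of type $F_\infty$ has a classifying space with one vertex and finitely many cells in each dimension.

\begin{prop}[{\cite[\S7.2]{Geo}}]\label{prop:ext}
Type $F_m$ passes to subgroups and overgroups of finite index. An extension of a group of type $F_m$ by a group of type $F_m$ is of type $F_m$.
\end{prop}

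\begin{prop}[\cite{Bro}, {\cite[Theorem 7.3.1]{Geo}}]\label{prop:brown}
Let a group act on a contractible CW complex, stabilizers fixing their cells pointwise. Suppose that there are finitely many orbits of cells of dimension at most $m$, and that the stabilizer of each such cell $\sigma$ is of type $F_{m-\dim\sigma}$. Then the group is of type $F_m$.
\end{prop}

The last statement is a form of an inequality of H.~Meinert.

\begin{prop}\label{prop:meinert}
For $i=1,2$, let $P_i$ be of type $F_\infty$ and let $\psi_i:P_i\to\Z^r$ have image of finite index and kernel of type $F_{m_i-1}$, with $m_i\geq1$. Then the kernel of $\psi_1+\psi_2:P_1\times P_2\to\Z^r$ is of type $F_{m_1+m_2-1}$.
\end{prop}

\begin{proof}
We use the homotopical invariants $\Sigma^m$, where $\Sigma^0$ consists of all non-zero real characters. In a group of type $F_\infty$, a normal subgroup with abelian quotient is of type $F_m$ if and only if all the non-zero characters vanishing on it lie in $\Sigma^m$ (\cite{BR}, \cite{Renz}). Meinert's inequality (\cite{Geh}, see also \cite{BG}) states that the sum of a character in $\Sigma^{m_1-1}(P_1)$ and of a character in $\Sigma^{m_2-1}(P_2)$ lies in $\Sigma^{m_1+m_2-1}(P_1\times P_2)$.

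A non-zero character vanishing on the kernel of $\psi_1+\psi_2$ has the form $\lambda\psi_1+\lambda\psi_2$, for a non-zero linear form $\lambda$ on $\Z^r$. Each $\lambda\psi_i$ is non-zero and vanishes on $\ker\psi_i$, so it lies in $\Sigma^{m_i-1}(P_i)$. The two quoted results give the conclusion.
\end{proof}

\end{document}
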